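\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\XX}{\mathcal X}
\newcommand{\XXX}{\mathscr X}
\newcommand{\PPP}{\mathcal P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\oF}{\overline F}
\newcommand{\orb}{\mathrm{orb}}
\newcommand{\tw}{\mathrm{tw}}
\newcommand{\Eff}{\overline{\mathrm{Eff}}_{\orb}}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\age}{age}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\re}{Re}
\newtheorem{conj}{Conjecture}[section]
\newtheorem{thm}[conj]{Theorem}
\newtheorem{lem}[conj]{Lemma}
\numberwithin{equation}{section}

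\begin{document}

\title{A short proof of the stacky Batyrev--Manin conjecture for modular curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\XXX_0(N)$ be the modular stack of level $\Gamma_0(N)$, where $N$ is one of the fifteen levels of genus zero. Darda and Han showed that the stacky Batyrev--Manin conjecture is true for the naive height on $\XXX_0(N)$ over $\QQ$. We give a short proof of their theorem. It computes the $a$- and $b$-invariants over every number field, and it counts the rational points over $\QQ$ without using any earlier count of elliptic curves.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
\subsection{The conjecture for stacks}
Darda and Yasuda \cite{DY24,DY25b} extended the Batyrev--Manin conjecture from varieties to Deligne--Mumford (DM) stacks. Let $\XX$ be a smooth, proper, geometrically irreducible DM stack over a number field $F$, whose coarse space is projective and geometrically rationally connected. Heights on the set $\XX\langle F\rangle$ of isomorphism classes of $F$-points are attached to classes $M$ in a vector space $\NS_{\orb}(\XX)$. This space contains a canonical element $K_{\orb}$ and a pseudo-effective cone $\Eff(\XX)$, which are recalled in Section~\ref{subsec:defs}. One puts
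$$a(M):=\inf\{s\in\RR\mid sM+K_{\orb}\in\Eff(\XX)\},$$
and one writes $b(M)$ for the codimension of the smallest face of $\Eff(\XX)$ that contains $a(M)M+K_{\orb}$. We use the conjecture of \cite{DY24} in the form given in \cite[Conjecture 1.1]{DH26}, which has no adequacy hypothesis.

\begin{conj}\label{conj}
Suppose that $\XX\langle F\rangle$ is Zariski-dense, and let $H$ be the height of a class $M\in\Eff(\XX)$. Then, for some thin subset $T\subset\XX\langle F\rangle$ and some $C>0$,
$$\#\{x\in\XX\langle F\rangle-T\mid H(x)\leq B\}\sim CB^{a(M)}\log(B)^{b(M)-1}\qquad(B\to\infty).$$
\end{conj}

\subsection{Results}
The coarse space of the Deligne--Rapoport stack $\XXX_0(N)$ has genus zero when $N$ belongs to
$$\mathfrak N_0:=\{1,2,3,4,5,6,7,8,9,10,12,13,16,18,25\}.$$
A rational point of $\XXX_0(N)$ lies over a unique {\it minimal} equation $y^2=x^3+A_4x+A_6$, that is, one with $A_4,A_6\in\ZZ$ and $\gcd(A_4^3,A_6^2)$ free of twelfth powers. Its {\it naive height} is $H:=\max(|A_4|^3,A_6^2)$. Our aim is a new proof of the following result.

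\begin{thm}[{\cite[Theorem 1.2]{DH26}}]\label{thm:main}
For every $N\in\mathfrak N_0$, Conjecture~\ref{conj} is true for the stack $\XXX_0(N)$ over $\QQ$ and the naive height.
\end{thm}

It splits into a geometric statement and an arithmetic one. The first is \cite[Theorem 1.3]{DH26}.

\begin{thm}\label{thm:ab}
Let $F$ be a number field, let $N\in\mathfrak N_0$, and let $M$ be the class of the naive height on $\XXX_0(N)$ over $F$. Then $M$ is pseudo-effective, and $a(M)$ and $b(M)$ are the numbers $a$ and $b$ below.
\begin{center}
\begin{tabular}{|c|c|c|}
\hline
$N$ & $a$ & $b$\\ \hline
$1$ & $5/6$ & $1$\\ \hline
$2$ & $1/2$ & $1$\\ \hline
$3$ & $1/3$ & $2$\\ \hline
$4$ & $1/3$ & $1$\\ \hline
$5$ & $1/6$ & $5-[F(i):F]$\\ \hline
$6,7,8,9$ & $1/6$ & $2$\\ \hline
$10,12,13,16,18,25$ & $1/6$ & $1$\\ \hline
\end{tabular}
\end{center}
\end{thm}

\begin{thm}\label{thm:count}
Let $N\in\mathfrak N_0$, and take $a$ and $b$ from the table with $F=\QQ$. Let $T\subset\XXX_0(N)\langle\QQ\rangle$ be the set of points with $j\in\{0,1728,\infty\}$. There is $C>0$ such that
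$$n(B):=\#\{x\in\XXX_0(N)\langle\QQ\rangle-T\mid H(x)\leq B\}\sim CB^a\log(B)^{b-1}.$$
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:main} assuming Theorems~\ref{thm:ab} and~\ref{thm:count}]
The set $T$ lies in a proper closed substack, so it is thin. Rational points are Zariski-dense by Lemma~\ref{lem:fiber}. The exponents in Theorem~\ref{thm:count} are the predicted ones by Theorem~\ref{thm:ab}.
\end{proof}

\subsection{Strategy of proof and earlier work}
\subsubsection{}
In \cite{DH26}, Theorem~\ref{thm:ab} is proved by presenting $\XXX_0(N)$ as a root stack, following morphisms through local charts, and treating the non-adequate levels in four separate groups. We need none of these steps, and we do not reprove the root stack presentation. We read the sector at a point of a curve from one number, $\min(v(A_4)/4,v(A_6)/6)$. The relevant face of the cone is then trapped between a few obvious effective classes and a few explicit curves. Apart from some evidently nonnegative quantities, the only inequality used is that a map of degree $n$ has at most $n$ points in a fiber.

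The number above comes from Tate's algorithm; its relation to twisted maps is developed in \cite{BPS22}. Testing the cone on covers and quadratic twists is an idea of \cite{DH26}. Our effective classes are a cruder form of the generators found for toric stacks in \cite{DY25a}.

\subsubsection{}
For the count, \cite{DH26} quotes seven works \cite{Bru92,Gra00,BS24,PS21,AHPP25,Mol23,MV23}; see also \cite{PPV20,Phi22}. Several of these give explicit constants and error terms, which we do not obtain. The main term alone has a much shorter proof. For $N\leq3$ it is a lattice point count, as in \cite{Bru92,Gra00}, and for $N=3$ we start from the division polynomial, as in \cite{PPV20}. For $N\geq4$ we use the observation of Molnar and Voight \cite{MV23,Mol23} that quadratic twists contribute a factor $\zeta(6s)/\zeta(12s)$ to the height zeta function. When $N\geq10$, a trivial bound controls the remaining factor. When $4\leq N\leq9$, one Fourier expansion expresses it through Hecke $L$-functions of $\QQ(i)$ or $\QQ(\omega)$. This is an elementary form of the method of Batyrev and Tschinkel for anisotropic tori \cite{BT95}. For $N=5$, zeta functions of Gaussian integers were already used in \cite{AHPP25}.

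\subsection{Organization}
Section~\ref{sec:prelim} contains the definitions and the analytic tools. Theorem~\ref{thm:ab} is proved in Section~\ref{sec:modular}, and Theorem~\ref{thm:count} in Section~\ref{sec:count}.

\subsection{Notation}
We write $\{\cdot\}$ for the fractional part and $\omega$ for a primitive cube root of unity. For $c\in\QQ^\times$, let $\langle c\rangle:=\prod_pp^{v_p(c)\bmod 6}$ be its sixth-power-free part, with exponents in $\{0,\dots,5\}$. The residue field at a finite place $v$ has $q_v$ elements. Implied constants may depend on $N$.

\section{Preliminaries}\label{sec:prelim}
\subsection{Sectors and the orbifold pseudo-effective cone}\label{subsec:defs}
The definitions in this subsection are those of \cite[\S\S2, 4, 8, 9]{DY24}.

\subsubsection{}
Put $\widehat\mu:=\varprojlim\mu_n$. A {\it sector} of $\XX$ is a connected component of the stack of pairs $(x,\widehat\mu\to\Aut(x))$. It is {\it twisted} if the homomorphism is nontrivial. We identify $\Hom(\widehat\mu,\Gm)$ with the constant group $\QQ/\ZZ$, sending the map $\widehat\mu\to\mu_n\xrightarrow{k}\Gm$ to $k/n$. When $\dim\XX=1$, the {\it age} of a sector is the character of $\widehat\mu$ on the tangent line, viewed in $[0,1)$. With $y$ running over the twisted sectors, one sets
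$$\NS_{\orb}(\XX):=\NS(\XX)_{\RR}\oplus\bigoplus_y\RR[y],\qquad K_{\orb}:=K_{\XX}+\sum_y(\age(y)-1)[y].$$

We use the valuative criterion of \cite[Theorem 3.1]{BV24}: if a tame stack is proper over a discrete valuation ring, then a point over the fraction field extends uniquely to a representable morphism from the $n$-th root stack of the ring, for a unique $n$. The closed point of the root stack determines a sector. In particular, a point $x\in\XX\langle F\rangle$ has a sector $\psi_v(x)$ at each place $v$ outside a fixed finite set. Up to a bounded factor, the height of $L+\sum_yc(y)[y]$ is a height for $L$ multiplied by $\prod_vq_v^{c(\psi_v(x))}$, where $c=0$ on the untwisted sector.

\subsubsection{}
A {\it stacky curve} on $\XX$ is a representable morphism $f:\mathcal C\to\XX_{\oF}$, where $\mathcal C$ is a smooth proper irreducible DM curve with trivial generic stabilizer. By the valuative criterion, every point of $\XX$ over the function field of a curve over $\oF$ extends to a stacky curve. One defines $L\cdot f:=\deg f^*L$, and $[y]\cdot f$ is the number of stacky points of $\mathcal C$ with sector $y$. A {\it covering family} is a smooth family of stacky curves over an integral base whose total space dominates $\XX_{\oF}$. Its intersection numbers are those of a general member. The cone $\Eff(\XX)$ consists of the classes that are nonnegative on every covering family.

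\subsection{Analytic tools}
\subsubsection{}
Let $\mathcal R\subset\RR^2$ be a fixed bounded semialgebraic set. For all $U,V>0$, the Lipschitz principle (cf.\ \cite{Dav51}) gives
\begin{equation}\label{eq:lattice}
\#\{(m,n)\in\ZZ^2\mid(m/U,n/V)\in\mathcal R\}=\area(\mathcal R)\,UV+O(U+V+1).
\end{equation}
Indeed, the boundary of $\mathcal R$ is covered by finitely many monotone arcs, and each dilated arc meets $O(U+V+1)$ unit squares. We also use the following Tauberian theorem.

\begin{thm}[{\cite[Th\'eor\`eme III]{Del54}}]\label{thm:delange}
Let $\sum c_nn^{-s}$, with $c_n\geq0$, converge for $\re s>a>0$. Suppose that it extends meromorphically to a neighborhood of $\re s\geq a$, where its only pole is at $s=a$ and has order $b\geq1$. Then $\sum_{n\leq B}c_n\sim CB^a\log(B)^{b-1}$ for some $C>0$.
\end{thm}

\subsubsection{}\label{par:hecke}
Let $\OO\subset\CC$ be $\ZZ[i]$ or $\ZZ[\omega]$, and fix an integer $R\geq1$. An element $z\in\OO$ prime to $R$ has the image $(z\bmod R,z/|z|)$ in the compact group
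$$\Omega:=(\OO/R\OO)^\times\times S^1.$$
A character of $\Omega$ has the form $\chi(z)=\chi_0(z)(z/|z|)^k$, and we call $k\in\ZZ$ its {\it frequency}. Since $\OO$ is principal, a character that is trivial on $\OO^\times$ has a Hecke $L$-function
$$L(s,\chi):=\frac1{\#\OO^\times}\sum_{(z,R)=1}\chi(z)\Nm(z)^{-s}=\prod_{\mathfrak p\nmid R}\big(1-\chi(\mathfrak p)\Nm(\mathfrak p)^{-s}\big)^{-1}.$$
We include a proof of the weak form of Hecke's results that we need.

\begin{lem}\label{lem:hecke}
The function $L(s,\chi)$ extends meromorphically to $\re s>5/6$. If $\chi=1$, its only pole is a simple one at $s=1$. If $\chi\neq1$, it is holomorphic, and it is $O((1+|k|)^{1/3})$ on compact sets, uniformly in $\chi$.
\end{lem}
\begin{proof}
Let $S(Y)$ be the sum of $\chi(z)$ over the nonzero $z$ prime to $R$ with $\Nm(z)\leq Y$. In each residue class, replace $(z/|z|)^k$ by its mean over the cell of the lattice $R\OO$ placed at $z$. This costs $O(|k|/|z|)$ for each term, and $O(Y^{1/2})$ cells meet the boundary of the disc. The integral of $(z/|z|)^k$ over the disc vanishes if $k\neq0$, and the sum of $\chi_0$ over the classes vanishes if $\chi_0\neq1$. Hence, for $Y\geq1$,
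$$S(Y)=c_\chi Y+O\big((1+|k|)Y^{1/2}\big),$$
where $c_1>0$ and $c_\chi=0$ for $\chi\neq1$. Interpolating with the trivial bound $O(Y)$ gives the error term $O((1+|k|)^{1/3}Y^{5/6})$. Partial summation finishes the proof.
\end{proof}

\section{Modular curves}\label{sec:modular}
\subsection{Elliptic points}
Fix $N\in\mathfrak N_0$. Write $\XXX:=\XXX_0(N)$, and let $X$ be its coarse space. We use the following classical facts \cite[Chapter IV]{DR73}. The stack $\XXX$ is smooth and proper. The forgetful morphism $J:\XXX\to\XXX_0(1)=\PPP(4,6)$ is finite and representable, and it is \'etale away from the cusps. Thus all stabilizers are subgroups of $\Gm$. The stabilizer is $\mu_2$ except at the {\it elliptic points} $x$, where it is $\mu_{2m_x}$. There are $\varepsilon_2$ geometric elliptic points with $m_x=2$, lying over $j=1728$, and $\varepsilon_3$ with $m_x=3$, lying over $j=0$. These numbers and the degree $d$ of $j:X\to\PP^1$ are given by \cite[Proposition 1.43]{Shi71}:
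\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|c|c|c|c|c|c|c|c|c|}
\hline
$N$&1&2&3&4&5&6&7&8&9&10&12&13&16&18&25\\ \hline
$d$&1&3&4&6&6&12&8&12&12&18&24&14&24&36&30\\ \hline
$\varepsilon_2$&1&1&0&0&2&0&0&0&0&2&0&2&0&0&2\\ \hline
$\varepsilon_3$&1&0&1&0&0&0&2&0&0&0&0&2&0&0&0\\ \hline
\end{tabular}
\end{center}
For $N=5$, the elliptic points are given by the kernels of $2\pm i$ on $y^2=x^3+x$, so they are conjugate points with field of definition $\QQ(i)$. For $N=7$, they are given by the kernels of $3+\omega$ and $3+\overline\omega$ on $y^2=x^3+1$, so they are conjugate points with field of definition $\QQ(\omega)$.

Choose a coordinate $t=t_1/t_2$ on $X\cong\PP^1_{\QQ}$ for which $t=\infty$ is a cusp. The map $j$ is unramified at the elliptic points. It has index $3$ at the other points over $0$, and index $2$ at the other points over $1728$. Therefore
\begin{equation}\label{eq:PQ}
\frac{A_4^3}{A_6^2}=\frac{27j}{4(1728-j)}=\frac PQ,\qquad P=P_0P_1^3,\qquad Q=Q_0Q_1^2,
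\end{equation}
where $P,Q\in\ZZ[t_1,t_2]$ are forms of degree $d$ with no common zero, and the four factors are forms over $\QQ$. The zeros of $P_0$ and $Q_0$ are simple, and they are the elliptic points with $m_x=3$ and $m_x=2$, respectively.

\begin{lem}\label{lem:fiber}
Over the open set $j\neq0,1728,\infty$, a point of $\XXX$ is the same as a point $t$ of $X$ together with an elliptic curve of invariant $j(t)$. In particular, $\XXX\langle F\rangle$ is Zariski-dense.
\end{lem}
\begin{proof}
Over this set, $\XXX$ and $X\times_{\PP^1}\PPP(4,6)$ are finite and \'etale over $\PPP(4,6)$. The geometric fiber of each over a curve $E$ is the set of cyclic subgroups of order $N$, because $\Aut(E)=\{\pm1\}$ preserves every subgroup. So the natural map between them is an isomorphism. Density follows, since every $j\in F$ is the invariant of a curve over $F$.
\end{proof}

\subsection{Sectors}
Consider a homomorphism $\widehat\mu\to\Aut(x)\subset\Gm$. Its {\it label} is the number $u\in[0,1)$ such that it equals $-u$ in $\QQ/\ZZ$. The label is locally constant, and the pairs with a given label form the closed substack of $\XXX$ on which the stabilizer contains the image of $-u$. For $u=0$ and $u=1/2$ this is all of $\XXX$. Hence the twisted sectors are:
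\begin{itemize}
\item one sector with label $1/2$, which we denote by $1/2$;
\item one sector $(x,u)$ for each closed elliptic point $x\in X_F$ and each $u\in\frac1{2m_x}\ZZ\cap(0,1)$ with $u\neq1/2$.
\end{itemize}
We write $u(y)$ for the label of $y$, and we put $y_x:=(x,1/(2m_x))$.

\begin{lem}\label{lem:sector}
\begin{enumerate}
\item Every sector $y$ has age $\{2u(y)\}$.
\item Consider a point of $\XXX$ over a discretely valued field, in residue characteristic zero or at a place outside a fixed finite set. Let $(A_4,A_6)$ be its image under $J$. Then its sector has label $\{\lambda\}$, where
$$\lambda:=\min\big(v(A_4)/4,\ v(A_6)/6\big).$$
\end{enumerate}
\end{lem}
\begin{proof}
(1) The generic stabilizer $\mu_2$ acts trivially on tangent lines. At an elliptic point $J$ is \'etale, so we may compute on $\PPP(4,6)$. At $j=0$ the group $\mu_6$ acts on the local coordinate $A_4$ with weight $4\equiv-2\pmod 6$. At $j=1728$ the group $\mu_4$ acts on $A_6$ with weight $6\equiv-2\pmod4$. The age is thus $\{(-2)(-u)\}$.

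(2) Labels are preserved by $J$. Let $\varpi$ be a uniformizer. After adjoining $\varpi^{1/12}$, the pair $(\varpi^{-4\lambda}A_4,\varpi^{-6\lambda}A_6)$ is integral with nonzero reduction. An element $\zeta\in\mu_{12}$ acts on this pair as the element $\zeta^{-12\lambda}$ of $\Gm$. The resulting homomorphism $\widehat\mu\to\Gm$ is $-\lambda$.
\end{proof}

\subsection{Naive height and canonical element}
Let $\ell$ be the pullback to $\XXX$ of the class of degree one on $X$. Then $\ell$ and the $[y]$ form a basis of $\NS_{\orb}(\XXX)$. For a stacky curve $f$, the number $\ell\cdot f$ is the degree of the induced map from its coarse curve to $X$.

Over $F$, with normalized absolute values and with $\lambda_v$ as in Lemma~\ref{lem:sector}, the naive height is
$$H=\prod_{v\mid\infty}\max(|A_4|_v^3,|A_6|_v^2)\prod_{v\nmid\infty}q_v^{-12\lfloor\lambda_v\rfloor}
=\prod_v\max(|A_4|_v^3,|A_6|_v^2)\cdot\prod_{v\nmid\infty}q_v^{12\{\lambda_v\}}.$$
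The first factor on the right is the Weil height of the image of the point under the map $(P:Q):X\to\PP^1$, which has degree $d$. By Lemma~\ref{lem:sector}, the class of $H$ is
$$M=d\ell+\sum_y12u(y)[y].$$
This agrees with the class in \cite{DH26}, where sectors are indexed by $1-u$. The map $\XXX\to X$ is ramified exactly at the elliptic points, with index $m_x$. So $K_{\XXX}=-\nu\ell$, where $\nu:=2-\varepsilon_2/2-2\varepsilon_3/3$. For the value of $a$ in the table of Theorem~\ref{thm:ab}, we obtain
\begin{equation}\label{eq:Xi}
\Xi:=aM+K_{\orb}=(ad-\nu)\ell+\sum_y\delta(u(y))[y],\qquad\delta(u):=12au+\{2u\}-1.
\end{equation}

\subsection{Orbifold pseudo-effective cone}
\begin{lem}\label{lem:eff}
The cone $\Eff(\XXX)$ contains $\ell$, every $[y]$, and the class $E_x:=\deg(x)\ell-[y_x]$ for every closed elliptic point $x$. In particular, it contains $M$.
\end{lem}
\begin{proof}
This is clear for $\ell$ and $[y]$. A general member $f$ of a covering family is not contracted to an elliptic point. So it has at most $\ell\cdot f$ points over each of the $\deg(x)$ geometric points of $x$, and $E_x\cdot f\geq0$.
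\end{proof}

\begin{lem}\label{lem:curves}
There are covering families whose only nonzero intersection numbers with the basis are as follows:
\begin{enumerate}
\item a family $\gamma_0$ with $[1/2]\cdot\gamma_0=2$;
\item for every set $\Sigma$ of closed elliptic points, a family $\gamma_\Sigma$ with $\ell\cdot\gamma_\Sigma=12$ and $[y_x]\cdot\gamma_\Sigma=12\deg(x)$ for $x\in\Sigma$.
\end{enumerate}
\end{lem}
\begin{proof}
Set $t_2=1$, and let $U\subset X_{\oF}$ be the open set $j\neq0,1728,\infty$. By \eqref{eq:PQ} and Lemma~\ref{lem:fiber}, the polynomials
$$A_4=P_0Q_0P_1,\qquad A_6=P_0Q_0^2Q_1$$
define a section $U\to\XXX_{\oF}$.

(1) Together with the automorphism $-1$, the section gives a representable dominant morphism $U\times B\mu_2\to\XXX_{\oF}$. Let $\mu_2$ act on $\PP^1$ by $w\mapsto-w$, and compose with $U\times[\PP^1/\mu_2]\to U\times B\mu_2$. Each member of this family has degree zero and has two stacky points, both with label $1/2$.

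(2) For the pair above, $\lambda=1/6$ at the zeros of $P_0$, $\lambda=1/4$ at the zeros of $Q_0$, and $\lambda=0$ at all other finite $t$. There are at most four geometric elliptic points. So we can choose a squarefree $q\in\oF[t]$ of degree $5$ that vanishes at those outside $\Sigma$ and at none in $\Sigma$. Pull the section back to the curve $w^{12}=q(t)$, and extend it to a stacky curve. This cover of $X_{\oF}$ has degree $12$. It is totally ramified over $\infty$ and over the zeros of $q$, and unramified elsewhere. Pulling back multiplies $\lambda$ by the ramification index, and $12\lambda$ is always an integer. By Lemma~\ref{lem:sector}, the stacky points are exactly the points over $\Sigma$, and those over $x$ have sector $y_x$. The curve dominates $\XXX_{\oF}$, so it is a covering family over a point.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ab}]
With $a$ and $b$ as in the table, it is enough to show the following.
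\begin{itemize}
\item[(i)] The class $\Xi$ is a combination, with positive coefficients, of pseudo-effective classes that span a subspace of codimension $b$.
\item[(ii)] The class $\Xi$ vanishes on $b$ linearly independent families from Lemma~\ref{lem:curves}.
\end{itemize}
Indeed, (i) gives $a(M)\leq a$. The class $M$ is positive on the families in (ii), so $sM+K_{\orb}$ is negative on them for $s<a$, and $a(M)=a$. The smallest face containing $\Xi$ contains the classes in (i) and lies in the $b$ hyperplanes given by (ii). Its codimension is therefore $b$.

We will use that $\delta(u)\geq2u+\{2u\}-1$, with equality if and only if $a=1/6$. The right side is $-1/3$ for $u=1/6$, is zero for $u=1/4$ and $u=1/2$, and is positive for every other label of a twisted sector.

{\it Cases $N\leq9$, $N\neq7$.} Here $ad=\nu$. The label $1/6$ occurs only for $N=1$, where $\delta(1/6)=1$, and for $N=3$, where $\delta(1/6)=0$. So all coefficients in \eqref{eq:Xi} are nonnegative. Let $\mathcal S$ be the set of twisted sectors with coefficient zero. It is empty for $N=1,2,4$. It consists of the one sector $y_x$ for $N=3$, and of $1/2$ for $N=6,8,9$. For $N=5$ it consists of $1/2$ and the sectors $y_x$, of which there are $3-[F(i):F]$. In all cases $1+\#\mathcal S=b$, which proves (i). For (ii), take $\gamma_\emptyset$, the families $\gamma_{\{x\}}$ with $y_x\in\mathcal S$, and $\gamma_0$ if $1/2\in\mathcal S$.

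{\it Cases $N=7$ and $N\geq10$.} Here $a=1/6$, and \eqref{eq:Xi} can be rewritten as
$$\Xi=\frac{d+\varepsilon_2+2\varepsilon_3-12}{6}\,\ell+\frac13\sum_xE_x+\sum_x\Big(\delta(u(y_x))+\frac13\Big)[y_x]+\sum_{y}\delta(u(y))[y],$$
where the last sum omits $1/2$ and the $y_x$. All coefficients are nonnegative, and those in the second and last terms are positive. The classes in these two terms are linearly independent and span a subspace of codimension $2$. Moreover $\Xi\cdot\gamma_0=0$. If $N\geq10$, then $d>12$, so $\ell$ also has a positive coefficient. The span is then the hyperplane cut out by $\gamma_0$, and (i) and (ii) hold with $b=1$. If $N=7$, the coefficients of $\ell$ and of the $[y_x]$ vanish. Then $\Xi\cdot\gamma_\Sigma=0$ for the set $\Sigma$ of all elliptic points, and (i) and (ii) hold with $b=2$.
\end{proof}

\section{Counting rational points}\label{sec:count}
We now take $F=\QQ$ and prove Theorem~\ref{thm:count}.

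\subsection{Cases $N=1,2,3$}
Consider the pairs $(A_4,A_6)\in\ZZ^2$, not necessarily minimal, with
\begin{equation}\label{eq:region}
\max(|A_4|^3,A_6^2)\leq B,\qquad A_4A_6(4A_4^3+27A_6^2)\neq0.
\end{equation}
Let $n^*(B)$ be the number of such pairs equipped with a Galois-stable cyclic subgroup of order $N$. Each pair is $(e^4A_4',e^6A_6')$ for a unique minimal pair and a unique $e\geq1$. Since $\pm1$ preserves all subgroups, $n^*(B)=\sum_en(B/e^{12})$. As $12a>1$, M\"obius inversion and dominated convergence show that
$$n^*(B)\sim C^*B^a\log(B)^{b-1}\quad\text{implies}\quad n(B)\sim\frac{C^*}{\zeta(12a)}B^a\log(B)^{b-1}.$$
In each parametrization below, $A_4$ and $A_6$ are weighted homogeneous polynomials in two variables, with no common zero but the origin. So \eqref{eq:region} defines a dilate of a fixed bounded region of positive area, and \eqref{eq:lattice} applies.

For $N=1$, we count the pairs $(A_4,A_6)$ with $U=B^{1/3}$ and $V=B^{1/2}$. This gives $n^*(B)\sim C^*B^{5/6}$.

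For $N=2$, the subgroup is given by an integer $x$ with $A_6=-x^3-A_4x$. We count the pairs $(x,A_4)$ with $U=B^{1/6}$ and $V=B^{1/3}$. This gives $n^*(B)\sim C^*B^{1/2}$.

For $N=3$, the subgroup is given by a rational root $x$ of the division polynomial
$$3x^4+6A_4x^2+12A_6x-A_4^2=12x(A_6+x^3)-(A_4-3x^2)^2.$$
The root is nonzero because $A_4\neq0$. It is an integer, since at a prime in its denominator the term $3x^4$ would have smaller valuation than the other three. Hence $A_4=3x^2+6w$ with $w\in\ZZ$, and $A_6=3w^2/x-x^3$. We are thus counting integers $x\neq0$ and $w$ with $x\mid3w^2$. Write $x=Dm^2$, with $D$ squarefree of either sign and $m\geq1$, and put $D':=\gcd(3,D)$. Then $x\mid3w^2$ if and only if $Dm/D'$ divides $w$. With $w=D^2mv$, we get
$$A_4=D^2(3m^4+6mv),\qquad A_6=D^3(3v^2-m^6),\qquad v\in\frac1{DD'}\ZZ.$$
Only $|D|\ll B^{1/6}$ can occur, because $m\geq1$. For each such $D$, we count the pairs $(m,|D|D'v)$ with $U=(B/D^6)^{1/12}$ and $V=|D|D'U^3$. Their number is
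$$cB^{1/3}D'/|D|+O\big(B^{1/4}|D|^{-1/2}\big),$$
where $c>0$ does not depend on $D$. Summing over squarefree $D$, the error terms contribute $O(B^{1/3})$, and we obtain $n^*(B)\sim C^*B^{1/3}\log B$.

\subsection{Cases $N=10,12,13,16,18,25$}
The first lemma holds for every $N$. For $t\in X(\QQ)$ with $j(t)\neq0,1728,\infty$, evaluate $P$ and $Q$ at coprime integers $t_1,t_2$ representing $t$, and put
\begin{equation}\label{eq:h}
g:=\gcd(P,Q),\qquad h(t):=\frac{\max(|P|,|Q|)}{g}\,\langle gP^2Q^3\rangle,\qquad Z^{\tw}(s):=\sum_th(t)^{-s}.
\end{equation}
The integer $g$ divides the resultant of the forms $P$ and $Q$.

\begin{lem}[{cf.\ \cite{MV23}}]\label{lem:twist}
Wherever both sides converge, one has
$$Z(s):=\sum_{x\in\XXX\langle\QQ\rangle-T}H(x)^{-s}=\frac{2\zeta(6s)}{\zeta(12s)}\,Z^{\tw}(s).$$
\end{lem}
\begin{proof}
By Lemma~\ref{lem:fiber}, the points over $t$ correspond to the quadratic twists of the curve with coefficients $(PQ,PQ^2)$. For this pair, $\gcd(A_4^3,A_6^2)=gP^2|Q|^3$. Let $e^6$ be the largest sixth power dividing this integer, and put $(A_4,A_6):=(PQ/e^2,PQ^2/e^3)$. Then $\gcd(A_4^3,A_6^2)$ is free of sixth powers, and $\max(|A_4|^3,A_6^2)=h(t)$. The twists are the pairs $(D^2A_4,D^3A_6)$, one for each squarefree $D\in\ZZ$. They are minimal, so their heights are $D^6h(t)$. Finally, $\sum_D|D|^{-6s}=2\zeta(6s)/\zeta(12s)$.
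\end{proof}

The factor $\zeta(6s)/\zeta(12s)$ is meromorphic for $\re s>1/12$. Its only pole there is a simple one at $s=1/6$, and it is positive for real $s>1/6$.

Since $g$ is bounded, $h(t)\gg\max(|t_1|,|t_2|)^d$. So $Z^{\tw}(s)$ converges absolutely for $\re s>2/d$. If $N\geq10$, then $2/d<1/6$ and $Z^{\tw}(1/6)>0$. Theorem~\ref{thm:delange} applies to $Z(s)$ with $a=1/6$ and $b=1$, as required.

\subsection{Cases $N=4,5,6,7,8,9$}
Put $\beta:=2$ if $N=5$, and $\beta:=1$ otherwise.

\begin{lem}\label{lem:ztw}
The series $Z^{\tw}(s)$ converges for $\re s>a$ and extends meromorphically to $\re s>5a/6$. Its only pole there is at $s=a$, and it has order exactly $\beta$.
\end{lem}
\begin{proof}
{\it Step 1: the shape of the height.} Let $\vartheta:=\omega$ if $N=7$ and $\vartheta:=i$ otherwise, and let $\OO:=\ZZ[\vartheta]$. For $N=5,7$, an affine change of $t$ over $\QQ$ moves the elliptic points to $\vartheta$ and $\overline\vartheta$. We view $P$ and $Q$ as functions of $z=t_1-t_2\vartheta\in\CC$. Call $z\in\OO$ {\it primitive} if no rational prime divides it. The points of $X(\QQ)$ are the pairs $\pm z$ of primitive elements.

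The form $P_0^2Q_0^3$ is a constant multiple of $\Nm(z)^r$, where $r=3$ for $N=5$, $r=2$ for $N=7$, and $r=0$ otherwise. In all six cases $d/2+r=1/a$. By \eqref{eq:PQ} and \eqref{eq:h}, there is an integer $c\geq1$ such that
$$h(z)=\Phi(z)\,\frac{\langle c\,g(z)\Nm(z)^r\rangle}{g(z)},\qquad\Phi:=\max(|P|,|Q|).$$
We use this formula to define $h$ at all primitive $z$. This adds finitely many terms to $Z^{\tw}$, which does not affect the statement.

Let $R$ be a positive multiple of $6c$ and of the resultant of $P$ and $Q$. For primitive $z$, the integer $g(z)=\gcd(P(z),Q(z),R)$ depends only on $z\bmod R$. Consider the ideals of $\OO$ that are divisible by no rational prime and whose prime factors divide $R$. Choose a generator $\sigma$ of each. The primitive elements of $\OO$ are then, uniquely, the products $\sigma z$ with $z$ primitive and prime to $R$. As $\langle\cdot\rangle$ is multiplicative on coprime integers,
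$$h(\sigma z)=\phi_\sigma(z)\,W(\Nm z),$$
where
$$W(n):=n^{d/2}\langle n^r\rangle,\qquad\phi_\sigma(z):=|\sigma|^d\,\Phi\Big(\frac{\sigma z}{|\sigma z|}\Big)\frac{\langle c\,g(\sigma z)\Nm(\sigma)^r\rangle}{g(\sigma z)}.$$
The function $\phi_\sigma$ factors through the group $\Omega$ of Paragraph~\ref{par:hecke}. Its last factor depends only on $z\bmod R$ and lies between $1/R$ and $R^5$. Hence $\phi_\sigma\asymp|\sigma|^d$ uniformly.

{\it Step 2: Fourier expansion.} The $\sigma$ involve only finitely many primes, so $\sum_\sigma|\sigma|^{-\epsilon}<\infty$ for every $\epsilon>0$. Thus
$$\Psi_s:=\sum_\sigma\phi_\sigma^{-s}$$
is a continuous function on $\Omega$, holomorphic in $s$ for $\re s>0$. On the unit circle $\Phi$ is positive and continuous, and it equals $\pm P$ or $\pm Q$ on each of finitely many arcs. Two integrations by parts show that the $k$-th Fourier coefficient of $\Phi^{-s}$ is $O((1+|k|)^{-2})$, locally uniformly in $s$. Rotation does not change its size. So the Fourier coefficient $\widehat\Psi_s(\chi)$ obeys the same bound when $\chi$ has frequency $k$. With $z$ running over the primitive elements prime to $R$, we get
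\begin{equation}\label{eq:fourier}
2Z^{\tw}(s)=\sum_z\frac{\Psi_s(z)}{W(\Nm z)^{s}}=\sum_\chi\widehat\Psi_s(\chi)Z(s,\chi),\qquad Z(s,\chi):=\sum_z\frac{\chi(z)}{W(\Nm z)^{s}}.
\end{equation}
All sums converge absolutely whenever $Z(s,1)$ does. By the next step, this is the case for $\re s>a$.

{\it Step 3: Euler products.} The sum $Z(s,\chi)$ vanishes unless $\chi$ is trivial on $\OO^\times$. In that case, only split primes $p=\pi\overline\pi$ contribute, and
$$Z(as,\chi)=\#\OO^\times\prod_{p=\pi\overline\pi\,\nmid\,R}\Big(1+\sum_{l\geq1}\big(\chi(\pi)^l+\chi(\overline\pi)^l\big)p^{-e_ls}\Big),\qquad e_l:=a\Big(\frac{ld}2+(rl\bmod6)\Big).$$
Explicitly, $e_l=\lceil l/2\rceil$ for $N=5$, $e_l=\lceil2l/3\rceil$ for $N=7$, and $e_l=l$ otherwise. So $e_l=1$ for $l\leq\beta$, and $e_l\geq\max(2,l/2)$ for $l>\beta$. Comparing Euler factors gives
$$Z(as,\chi)=G(s,\chi)\prod_{l=1}^{\beta}L(s,\chi^l),$$
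where $G(s,\chi)$ is a product over $p$ of factors $1+O(p^{-2\re s})$. It is holomorphic and bounded for $\re s>5/6$, uniformly in $\chi$. Also $G(1,1)>0$, because its factors are positive.

We now apply Lemma~\ref{lem:hecke}. For $\re s>5a/6$, the terms of \eqref{eq:fourier} with frequency $k\neq0$ are holomorphic, and they are $O(|k|^{-2+2/3})$ on compact sets. Each frequency belongs to $\#(\OO/R\OO)^\times$ characters, so the sum of these terms is holomorphic. The finitely many terms with $k=0$ are meromorphic, with poles only at $s=a$. This proves the continuation.

Finally, $Z(s,1)$ has a pole of order exactly $\beta$ at $s=a$. For real $s\in(a,2a]$, the function $\Psi_s$ is bounded above and below by positive constants, so $Z^{\tw}(s)\asymp Z(s,1)$. Hence the pole of $Z^{\tw}$ also has order $\beta$.
\end{proof}

By Lemmas~\ref{lem:twist} and~\ref{lem:ztw}, the series $Z(s)$ satisfies the hypotheses of Theorem~\ref{thm:delange}. For $N=4$, we have $a=1/3$, and the pole is simple. For $5\leq N\leq9$, we have $a=1/6$, and the pole has order $\beta+1$. This is $3$ for $N=5$ and $2$ for $N=6,7,8,9$. These are the values of $b$ in the table, so Theorem~\ref{thm:count} is proved. \qed

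\end{document}
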